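\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\AC}{\mathrm{AC}^0}
\newcommand{\GSUB}{G\text{-}\mathsf{SUB}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\tw}{\mathit{tw}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Z}{\mathbb Z}

\title{A Short Proof that Average-Case Subgraph Isomorphism\\ Beats Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Razborov and Rossman (2017) introduced a graph parameter $\kappa(G)$ that governs the average-case $\AC^0$ complexity of finding a colored copy of $G$. Rosenthal (2019) separated this parameter from treewidth by proving that $\kappa(K_q^d)$ is $\Theta(q^d/d)$, where $K_q^d$ is the Hamming graph.

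We give a self-contained proof of this theorem, for all $q$ and $d$, in about a page. The upper bound comes from a single rule: cut each subcube along the direction of least edge weight. The same rule halves the leading constant in Rosenthal's bound for hypercubes. We also give a short proof of his companion result, that $\AC^0$ circuits of size $n^{\kappa(G)+O(1)}$ solve the average-case problem for every $G$.
\end{abstract}

\section{Introduction}

In the colored subgraph isomorphism problem $\GSUB$, a graph $G$ is fixed and the input has a class of at most $n$ vertices for each vertex of $G$. The task is to decide whether one vertex can be picked from each class so that every edge of $G$ is present between the picked vertices. Dynamic programming does this in time $O(n^{\tw(G)+1})$, where $\tw$ denotes treewidth~\cite{AYZ95}. Marx~\cite{Mar10} asked whether any class of graphs of unbounded treewidth admits an exponent of $o(\tw(G))$.

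Li, Razborov and Rossman~\cite{LRR17} studied the problem for constant-depth circuits on random inputs. They defined a parameter $\kappa(G)$, recalled in Section~\ref{sec:kappa}, and placed the average-case circuit size between $n^{\kappa(G)-o(1)}$ and $n^{2\kappa(G)+O(1)}$. (See \cite{Lin26} for recent applications of their lower bound.) They left open whether $\kappa(G)$ is always of the order of $\tw(G)$. Rosenthal~\cite{Ros19} showed that it is not, by determining the order of $\kappa$ on Hamming graphs. Our purpose is to give a short proof of his theorem, which we state with explicit constants:

\begin{thm}[{cf.\ \cite[Theorem 1.4]{Ros19}}]\label{thm:main}
For all integers $q\ge2$ and $d\ge1$ with $(q,d)\ne(2,1)$,
\[
\frac29\cdot\frac{q^d}{d}\;\le\;\kappa(K_q^d)\;\le\;4\cdot\frac{q^d}{d}.
\]
\end{thm}

The excluded graph is a single edge, for which $\kappa=0$. The hypercube $Q_d=K_2^d$ has treewidth $\Theta(2^d/\sqrt d)$~\cite{CK06}, so the theorem gives $\kappa(Q_d)=o(\tw(Q_d))$.

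The difficulty lies in the upper bound. For every admissible weighting of $K_q^d$, one must assemble the graph from its edges without ever forming a subgraph of large weight. The only earlier proof that we know of is Rosenthal's. It first normalizes the vertex weights using a result of~\cite{LRR17}. It then compares the given weighting with the uniform one along initial segments of adaptively chosen vertex orders, in a two-case induction, and finally estimates the edge boundaries of those segments. Even $q$ is reduced to $q=2$ through blow-ups and minor-monotonicity, and general $q$ requires a second version of the argument.

Our proof needs none of these steps. Admissibility forces the edges of an $m$-dimensional subcube to weigh at most $q^m$ in total, so one of its $m$ directions weighs at most $q^m/m$. We cut along that direction and recurse, at a total cost of $\sum_{m\le d}q^m/m=O(q^d/d)$.

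Summing the costs of recursive cuts is a standard way to bound a width parameter (see e.g.\ \cite{KRY94}). Moreover, the assembly of $Q_d$ from a tree of subcubes appears, for the uniform weighting, in a remark in \cite[Section 5.2]{Ros19}. What we add is the observation that such a tree works for \emph{every} weighting once each subcube is cut in its lightest direction. For the lower bound we claim no new idea: we combine the balanced-cut argument of \cite[Theorem 4.9]{LRR17} with canonical paths~\cite{JS89}, and write out both.

Rosenthal also removed the factor of 2 from the exponent in the upper bound of~\cite{LRR17}. This is not needed for Theorem~\ref{thm:main} or for the separation, but it too has a short proof:

\begin{thm}[{cf.\ \cite[Theorems 1.3 and 6.1]{Ros19}}]\label{thm:circuit}
There is an absolute constant $c$ such that, for every fixed graph $G$ and threshold weighting $\Delta$, some $\AC^0$ circuit with at most $n^{\kappa_\Delta(G)+c}\le n^{\kappa(G)+c}$ wires solves $\GSUB$ on $\mathbf X_{\Delta,n}$ with probability $1-n^{-\omega(1)}$.
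\end{thm}

The original circuit stores partial solutions in trees, whose branching numbers come from a concentration theorem for extension counts. Ours uses flat lists and needs only a bound on the total number of partial solutions. The price is a larger value of $c$.

Sections~\ref{sec:prelim} and~\ref{sec:kappa} contain the definitions. Theorem~\ref{thm:main} is proved in Sections~\ref{sec:upper} and~\ref{sec:lower}, and Section~\ref{sec:constant} sharpens the constant for hypercubes. Section~\ref{sec:circuit}, which can be read independently, proves Theorem~\ref{thm:circuit}.

\section{Preliminaries}\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$. Graphs are finite and simple. A graph $H$ has vertex set $V(H)$ and edge set $E(H)$, of sizes $v(H)$ and $e(H)$. Subgraphs need not be induced, and the union of two graphs is formed by uniting their vertex sets and their edge sets.

The \emph{Hamming graph} $K_q^d$ has vertex set $[q]^d$. Two vertices are adjacent when they disagree in a single coordinate, which we call the \emph{direction} of the edge. An \emph{$m$-dimensional subcube} is the subgraph induced by fixing the values of $d-m$ coordinates. It has $q^m$ vertices, and its edges run in $m$ directions.

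\section{The Average-Case Problem and the Parameter $\kappa(G)$}\label{sec:kappa}

The following notions are due to~\cite{LRR17}, and we use the notation of~\cite{Ros19}. The graph $G$ is assumed to have no isolated vertices.

\begin{dfn}
Given $\alpha:V(G)\to[0,1]$ and $\beta:E(G)\to[0,2]$, put
\[
\alpha(H)=\sum_{u\in V(H)}\alpha(u),\qquad
\beta(H)=\sum_{e\in E(H)}\beta(e),\qquad
\Delta(H)=\alpha(H)-\beta(H)
\]
for $H\subseteq G$. We call $\Delta=(\alpha,\beta)$ a \emph{threshold weighting} if $\Delta(G)=0$ and $\Delta(H)\ge0$ for every $H\subseteq G$.
\end{dfn}

\begin{dfn}
A \emph{union sequence} for a graph $C$ is a sequence of subgraphs of $C$, ending with $C$, in which each term is a single edge or the union of two earlier terms. Let
\[
\kappa_\Delta(G)=\min_S\max_{H\in S}\Delta(H),\qquad
\kappa(G)=\max_\Delta\kappa_\Delta(G),
\]
where $S$ ranges over union sequences for $G$ and $\Delta$ over threshold weightings on $G$.
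\end{dfn}

We allow repeated terms in a union sequence. This does not affect $\kappa_\Delta$, since repetitions can be deleted.

The random input $\mathbf X_{\Delta,n}$ has a class of $\lceil n^{\alpha(u)}\rceil$ vertices for each $u\in V(G)$. For each $uv\in E(G)$, every pair from the classes of $u$ and $v$ is an edge independently with probability $n^{-\beta(uv)}$. Number the vertices in each class from 1. For an input $X$ and $H\subseteq G$, let $\Sub_H(X)\subseteq[n]^{V(H)}$ be the set of \emph{copies of $H$}. These are the choices of one vertex from the class of each $u\in V(H)$ for which all edges of $H$ are present in $X$. Thus $\GSUB$ asks whether $\Sub_G(X)\neq\emptyset$.

\section{Separating $\kappa$ from Treewidth}

\subsection{Proof that $\kappa(K_q^d)\le 4q^d/d$}\label{sec:upper}

Fix any threshold weighting $\Delta=(\alpha,\beta)$ on $K_q^d$, and let $s_m=\sum_{j=1}^m q^j/j$.

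\begin{lem}\label{lem:cut}
For $1\le m\le d$, every $m$-dimensional subcube $C$ has a union sequence whose terms $H$ all satisfy $\Delta(H)\le\Delta(C)+s_m$.
\end{lem}

\begin{proof}
We use induction on $m$. If $m=1$ then any union sequence will do, because every $H\subseteq C$ has $\Delta(H)\le v(H)\le q=s_1$.

Let $m\ge2$. Since $\Delta(C)\ge0$, we have $\beta(C)\le\alpha(C)\le q^m$. Hence the set $F$ of edges of $C$ in the lightest of its $m$ directions has total weight $\beta(F)\le q^m/m$. Deleting $F$ leaves vertex-disjoint subcubes $C_1,\dots,C_q$ of dimension $m-1$, and
\begin{equation}\label{eq:split}
\Delta(C_1)+\dots+\Delta(C_q)=\Delta(C)+\beta(F)\le\Delta(C)+q^m/m.
\end{equation}
The terms on the left are nonnegative, so the sum of any subset of them obeys the same bound. Now build $C$ in three stages.
\begin{enumerate}
\item Build each $C_i$ by induction. Every term has value at most $\Delta(C_i)+s_{m-1}$, which is at most $\Delta(C)+s_m$ by~\eqref{eq:split}.
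\item Form $C_1\cup\dots\cup C_i$ for $i=2,\dots,q$. Its value is $\Delta(C_1)+\dots+\Delta(C_i)$, which is at most $\Delta(C)+s_m$ by~\eqref{eq:split}.
\item List the edges of $F$, each of value at most $2\le s_m$, and add them to the union one at a time. Their endpoints are already present, so the value of the union does not increase.\qedhere
\end{enumerate}
\end{proof}

Take $C=K_q^d$, for which $\Delta(C)=0$. Since $\Delta$ was arbitrary and $1/j\le(d-j+1)/d$ for $j\in[d]$,
\[
\kappa(K_q^d)\le\sum_{j=1}^d\frac{q^j}{j}
\le\frac{q^d}{d}\sum_{i\ge0}\frac{i+1}{q^{i}}
=\frac{q^d}{d}\Big(\frac q{q-1}\Big)^2\le4\cdot\frac{q^d}{d}.
\]

\subsection{Proof that $\kappa(K_q^d)\ge\frac29 q^d/d$}\label{sec:lower}

Let $N=q^d\ge3$, and let $D=d(q-1)$ be the degree of $K_q^d$. Take $\alpha=1$ and $\beta=2/D$ everywhere. For a subgraph $H$, let $\partial H$ be the set of edges of $K_q^d$ with exactly one endpoint in $V(H)$. Then
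\[
\Delta(H)=\frac1D\sum_{u\in V(H)}\big(D-\deg_H(u)\big)\ge\frac{|\partial H|}D .
\]
In particular, $\Delta$ is a threshold weighting.

For each $x\in V(H)$ and $y\notin V(H)$, walk from $x$ to $y$ by correcting the coordinates from left to right. This walk leaves $V(H)$ along some edge of $\partial H$. If that edge has direction $i$, then it determines $y_1,\dots,y_i$ and $x_i,\dots,x_d$, so it serves at most $q^{d-1}$ pairs $(x,y)$. Therefore $|\partial H|\ge v(H)(N-v(H))/q^{d-1}$.

In any union sequence for $K_q^d$, consider the first term with more than $2N/3$ vertices. It is not a single edge, since $2N/3\ge2$, so it is the union of two earlier terms. The larger of these, $H$, satisfies $N/3\le v(H)\le2N/3$. Hence
\[
\Delta(H)\ge\frac{2N^2/9}{q^{d-1}\,d(q-1)}\ge\frac29\cdot\frac{q^d}d .
\]
This completes the proof of Theorem~\ref{thm:main}.\qed

\subsection{Proof that $\kappa(Q_d)\le(2/3+o(1))2^d/d$}\label{sec:constant}

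For hypercubes, Section~\ref{sec:upper} gives the leading constant 2, whereas \cite[Section 5.2]{Ros19} gives $4/3$. The same cuts do better than both if we also choose the order of the two halves.

\begin{prop}
As $d\to\infty$, we have $\kappa(Q_d)\le(2/3+o(1))2^d/d$.
\end{prop}

\begin{proof}
Fix $\Delta$, and let $f(U)$ be its value on the subgraph induced by $U$. We order the vertices by recursive halving, starting from the whole cube. Suppose that a subcube of dimension $m\ge1$ is to fill positions $a+1,\dots,a+2^m$, where $2^m$ divides $a$, and let $P$ be the set of vertices that precede it. Its edges $F$ in the lightest direction weigh at most $2^m/m$, and they split its vertices into halves $U_1,U_2$. Comparing the contributions of each vertex and edge gives
\[
f(P\cup U_1)+f(P\cup U_2)=f(P)+f(P\cup U_1\cup U_2)+\beta(F).
\]
Place first the half whose term on the left is smaller, and recurse on both halves. If $g(a)$ is the value of $f$ on the first $a$ vertices of the final order, then
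\begin{equation}\label{eq:mid}
g(a+2^{m-1})\le\frac{g(a)+g(a+2^m)}2+\frac{2^{m-1}}m .
\end{equation}

The Takagi-type function $t(a)=\sum_{j=1}^d\dist(a,2^j\Z)/j$ satisfies \eqref{eq:mid} with equality. Indeed, the terms with $j<m$ vanish at all three points, the terms with $j>m$ are affine on $[a,a+2^m]$, and the term $j=m$ supplies $2^{m-1}/m$. Both $g$ and $t$ vanish at $0$ and $2^d$, so downward induction on $m$ gives $g\le t$. Since $\dist(a,2^{j-1}\Z)+\dist(a,2^j\Z)\le2^{j-1}$, pairing consecutive terms gives
\[
t(a)\le1+\sum_{0\le i<(d-1)/2}\frac{2^{d-1-2i}}{d-1-2i}=\Big(\frac23+o(1)\Big)\frac{2^d}d .
\]

Finally, add the edges of $Q_d$ one at a time, sorted by their later endpoints. Each partial union is obtained from the subgraph induced by some initial segment by adding one vertex and some edges, and then deleting isolated vertices. Its value is therefore at most $\max_a g(a)+1$. Single edges have value at most 2.
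\end{proof}

\section{$\AC^0$ Upper Bound}\label{sec:circuit}

Fix $G$, $\Delta$, and a union sequence $S$ attaining $\kappa_\Delta(G)$. Our circuits have unbounded fan-in and depth bounded in terms of $G$, and $n$ is assumed to be large. The notation $\tilde O(\cdot)$ hides powers of $\log n$, and hidden constants may depend on $G$. Put $m=\lceil\kappa_\Delta(G)\rceil+2$, and call an input $X$ \emph{sparse} if $|\Sub_H(X)|\le n^{m-1}$ for all $H\in S$. We show that the random input is almost always sparse, and then construct a circuit that is correct on every sparse input.

As in \cite{LRR17,Ros19}, the circuit lists copies of each $H\in S$ in turn and shortens its lists by hashing. It forms unions by adding one vertex at a time, as in Generic Join~\cite{NRR13}. The lookups that this requires use a high-radix version of hashed butterfly routing with combining~\cite{Ran91}. Related operations on relations have been implemented by circuits of polylogarithmic depth~\cite{WY22} and by constant-time PRAMs~\cite{KSS23}.

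\subsection{Proof that the Input is Sparse}

\begin{lem}\label{lem:sparse}
The graph $\mathbf X_{\Delta,n}$ is sparse with probability $1-n^{-\omega(1)}$.
\end{lem}

\begin{proof}
Fix $H\in S$ and a constant $t\ge1$, and let $\mathbf Z=|\Sub_H(\mathbf X_{\Delta,n})|$. Condition on the presence of $t-1$ given potential copies of $H$, with union $W$. Any potential copy meets $W$ in a copy of some $F\subseteq H$. For each $F$ there are $O_t(n^{\alpha(H)-\alpha(F)})$ such potential copies, and each is present with conditional probability $n^{\beta(F)-\beta(H)}$. Since $\Delta(F)\ge0$, the conditional expectation of $\mathbf Z$ is $O_t(n^{\Delta(H)})$. Expanding $\mathbf Z^t$ as a sum over $t$-tuples of potential copies, we get $\mathbb E[\mathbf Z^t]=O_t(n^{t\Delta(H)})$ by induction on $t$. Markov's inequality now gives $P(\mathbf Z>n^{\Delta(H)+1})=O_t(n^{-t})$. As $t$ is arbitrary and $\Delta(H)+1\le m-1$, a union bound over $S$ finishes the proof.
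\end{proof}

\subsection{The Circuit}

A \emph{list over} $I\subseteq V(G)$ is an array of cells of $O(\log n)$ bits, each either null or holding a tuple from $[n]^I$. In constant depth, $\tilde O(n^2)$ wires suffice to select the first flagged cell among $n$ cells, or to read a hard-wired table with $O(n^2)$ entries.

\begin{lem}[Lookup]\label{lem:lookup}
For constant $\ell$, there is a random $\AC^0$ circuit with $\tilde O(n^{\ell+2})$ wires that takes lists $P,Q$ of length $n^\ell$ over $I$ and marks some cells of $P$. A marked cell always holds a tuple occurring in $Q$, and each cell holding such a tuple is marked with probability at least $1/2$. Repeated tuples are allowed in both lists.
\end{lem}

\begin{proof}
Let $r=5n$. For $i\in[\ell]$ use the tabulation hash $h_i(x)=\sum_{u\in I}T_{i,u}(x_u)$ (cf.\ \cite{CW79}), where the $T_{i,u}:[n]\to\Z_r$ are independent, uniformly random, hard-wired tables. Each $h_i$ is computed by a constant number of table reads, including those for addition in $\Z_r$. Distinct tuples agree under all of $h_1,\dots,h_i$ with probability $r^{-i}$.

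We route $P$ through levels $0,\dots,\ell$. The cells of level $i$ are indexed by $\Z_r^i\times[n]^{\ell-i}$, and level 0 is $P$. The level-$i$ cell $(a_1,\dots,a_i,p_{i+1},\dots,p_\ell)$ has $n$ \emph{parents} in level $i-1$, obtained by replacing $a_i$ with an element of $[n]$. It copies the first parent that holds a tuple $x$ with $h_i(x)=a_i$, and is null if there is none.

A tuple $x$ starting at position $p$ thus occupies the cells $(h_1(x),\dots,h_i(x),p_{i+1},\dots,p_\ell)$ for all $i$, unless it is displaced at some level $i$ by a tuple $x'\ne x$. Such an $x'$ starts at one of the $n^i$ positions ending in $p_{i+1},\dots,p_\ell$, and it agrees with $x$ under $h_1,\dots,h_i$. So $x$ is displaced with probability at most $\sum_{i\ge1}(n/r)^i=1/4$.

Route $Q$ in the same way, with the same hash functions. Mark a level-$\ell$ cell for $P$ if it holds the same tuple as the corresponding cell for $Q$. Working back to level 0, mark a cell if it is a parent of a marked cell holding the same tuple. Every marked cell then holds a tuple from $Q$. Conversely, given an occurrence of $x$ in each list, with probability at least $1/2$ neither is displaced, and then the occurrence in $P$ is marked. There are $O(n^\ell)$ cells, each costing $\tilde O(n^2)$ wires.
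\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circuit}]
For each $H\in S$ we compute a list $L_H$ of length $n^m$ whose tuples are distinct members of $\Sub_H(X)$. If $H$ is an edge, then all of $\Sub_H(X)$ can be read from the input, as $m\ge2$. Otherwise $H=A\cup B$ for earlier terms $A$ and $B$. Write $V(H)\setminus V(A)=\{u_1,\dots,u_k\}$ and $I_j=V(A)\cup\{u_1,\dots,u_j\}$. For $j=0,\dots,k$, run the following round with fresh randomness, padding lists with nulls to length $n^{m+1}$ where needed.
\begin{enumerate}
\item \emph{Extend.} If $j=0$, take $L_A$. Otherwise take the output of the previous round, and replace each cell by $n$ cells that extend its tuple with every value for $u_j$. (A null cell yields $n$ null cells.)
\item \emph{Filter.} Apply Lemma~\ref{lem:lookup} to the restrictions of this list and of $L_B$ to $I_j\cap V(B)$, and erase the unmarked cells.
\item \emph{Compress.} Partition the $n^{m+1}$ positions uniformly at random into $n^m$ blocks of size $n$, and keep the first non-null cell of each block, if there is one.
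\end{enumerate}
The output of round $k$ is $L_H$. The circuit accepts if $L_G$ contains a tuple.

The tuples that pass the filter are distinct. Each extends a copy of $A$ and agrees with a copy of $B$ wherever both are defined, so each is the restriction to $I_j$ of a copy of $H$. This verifies the required property of $L_H$, and shows that the circuit never accepts when $\Sub_G(X)=\emptyset$. It also shows that at most $n^{m-1}$ tuples pass the filter when $X$ is sparse. In that case, any one of them shares its block with another with probability at most $n^{m-1}\cdot n^{-m}\le1/2$.

Now let $X$ be sparse and fix $w\in\Sub_G(X)$. The list for each edge contains the restriction of $w$. Given that all earlier lists contain their restrictions of $w$, so does the output of the next round with probability at least $1/4$. There are at most $|S|(v(G)+1)$ rounds, so the circuit accepts with probability at least a constant $\varepsilon>0$. It has $\tilde O(n^{m+3})$ wires.

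We finish with Adleman's argument~\cite{Adl78}. The OR of $n^3$ independent copies of the circuit errs on a given sparse input with probability at most $e^{-\varepsilon n^3}$, and there are only $2^{O(n^2)}$ inputs. So some fixed choice of the randomness is correct on all sparse inputs. The resulting circuit has $\tilde O(n^{m+6})\le n^{\kappa_\Delta(G)+9}$ wires, and Lemma~\ref{lem:sparse} bounds its error probability on $\mathbf X_{\Delta,n}$.
\end{proof}

\end{document}
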